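# The electron self-energy in QED at all loops: the leading flavour term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading flavour term of the off-shell electron self-energy in QED at every loop order, with massive and massless fermion loops and full dependence on $p^2/m^2$. At $L$ loops it is a linear combination of iterated integrals of length at most $L$. The kernels are seven modular forms of $\Gamma_1(6)$, independent of $L$. Five suffice if all loops are massive. The master integrals of all loop orders are the Taylor coefficients of one system of differential equations, whose lowest members give the sunrise and kite functions of the complete two-loop result. We derive the boundary values at $p^2=0,\,m^2,\,9m^2,\,\infty$ to all orders. The resulting $q$-series cover the real axis with $|q|\lessapprox0.163$.

## 1 Introduction

Elliptic integrals enter the electron self-energy at two loops, as Sabry found in 1962 [1]. Building on studies of the sunrise and kite integrals [2–5], Hönemann, Tempest and Weinzierl wrote the two-loop self-energy in terms of iterated integrals of modular forms, with fast $q$-expansions at four cusps [6]. The three-loop self-energy was computed in [7]. It involves the same elliptic curve, but its master integrals need sixteen kernels, some with square roots such as $\sqrt{(1-x)(9-x)}$, where $x=p^2/m^2$. At four loops no complete result exists. One integral family has been solved, and it contains a Calabi–Yau threefold [8]. In all three calculations, boundary constants were identified with the help of high-precision numerics.

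In this paper we extend the representation of [6] to every loop order for the leading flavour term. This is the gauge-independent sum of the $L$-loop graphs with $L-1$ closed fermion loops. We prove the following for all $L\ge2$.

1. The renormalised leading flavour term is a linear combination of iterated integrals of length at most $L$ of seven fixed modular forms. The coefficients are rational in $x$, in a period of the sunrise curve and in its derivative. The bound on the length is sharp.
2. If all loops are massive, five of the modular forms suffice.
3. The result is determined explicitly by the differential equation (15), the recursions (18)–(20) and the boundary values of section 6. These are derived at all four cusps without numerical input.

To our knowledge this is the first analytic off-shell result with massive fermion loops for any $L\ge4$. It does not include the subleading flavour terms or higher orders in the dimensional regulator.

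Chains of fermion loops are a classical subject. With massless loops, the massive self-energy was treated to all orders by Beneke and Braun [9], and we borrow the idea of generating logarithms from a power of the photon virtuality. Chains of massive loops have been studied on-shell, for the anomalous magnetic moment [10, 11]. Our first step is the hyperspherical angular integration of [12]. That modular forms appear is in line with the relation between elliptic polylogarithms at torsion points and iterated Eisenstein integrals [13], although our derivation does not use it. Other all-loop families beyond polylogarithms are the elliptic ladders [14] and the banana integrals [15]. The new ingredient here is a closed differential equation for a two-parameter generating function of all chains.

In section 2 we reduce the graphs to a one-fold integral. Section 3 introduces the master integrals and their differential equation, and section 4 solves it by iterated integrals. Section 5 expresses the self-energy through the master integrals. The boundary values are derived in section 6. Section 7 treats convergence and the sharpness of the length bound, and section 8 concludes. Two appendices contain the longer derivations.

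## 2 Chain graphs and renormalisation

We consider QED with $n_h$ flavours of mass $m$, including the external electron, and $n_l$ massless flavours, all of unit charge. Ordinary QED has $n_h=1$, $n_l=0$. We write the renormalised self-energy as

$$-i\Sigma=-i\sum_{L\ge1}\Big(\frac{\alpha}{4\pi}\Big)^L\Big(\Sigma_V^{(L)}\,p\!\!\!/+\Sigma_S^{(L)}\,m\Big)\tag{1}$$

and set $m=1$. From now on $\Sigma^{(L)}_{V,S}$ denotes the part of degree $n=L-1\ge1$ in $(n_h,n_l)$.

An $L$-loop graph has $2L$ vertices. The open line and each closed loop carry at least two of them. A graph with $n$ closed loops is therefore the one-loop graph with $n$ one-loop vacuum polarisations in the photon line. This chain is transverse, so the gauge parameter drops out. Any $\ell$-loop counterterm other than the one-loop photon counterterm has degree at most $\ell-1$ in the flavour numbers. Hence only the latter and the overall counterterm contribute.

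For the photon momentum $k$ we set

$$t=-k^2=4\sinh^2\frac\theta2,\qquad s=\sqrt{t(t+4)}=2\sinh\theta .\tag{2}$$

We subtract massive loops at $k^2=0$ and massless loops in the $\overline{\rm MS}$-scheme. Each insertion then gives a factor $\frac{\alpha}{4\pi}f(t)$, with

$$f=\frac43\Big[n_h\Big(\frac4t-\frac53+\frac{t-2}{t^2}\,s\,\theta\Big)+n_l(\ln t+c)\Big],\qquad c=\ln\frac{m^2}{\mu^2}-\frac53 .\tag{3}$$

The overall divergence is removed by subtracting the Taylor polynomial of degree one at $p=0$. What remains converges in four dimensions. With $z=k\cdot p$, the numerator

$$\gamma^\mu(p\!\!\!/-k\!\!\!/+1)\gamma^\nu\,(g_{\mu\nu}-k_\mu k_\nu/k^2)$$

has scalar part $3$, and its projection on $p\!\!\!/$ is $-(x-3z-2z^2/t)/x$. The electron denominator is $D+2z$, with $D=t+1-x$. For $x<1$ we perform a Wick rotation and average over the three-sphere:

$$G=\Big\langle\frac1{D+2z}\Big\rangle=\frac{2}{D+w},\qquad w=\sqrt{t^2+2(1+x)t+(1-x)^2}.\tag{4}$$

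Since $1-DG=xtG^2$, the averages with numerators $z$ and $z^2$ are $xtG^2/2$ and $-xtDG^2/4$. This gives the kernels

$$\begin{aligned}
K_S&=3G=\frac{3}{2x}\,\frac{w-t-1+x}{t},\\
K_V&=-G-\frac{D-3t}{2}G^2\\
&=-\frac1{4x^2}\Big[\frac{2t^2+(1+x)t-(1-x)^2}{t^2}\,w+\frac{(1-x)^3}{t^2}-2t-3(1+x)\Big]
\end{aligned}\tag{5}$$

and, for $i\in\{V,S\}$,

$$\Sigma_i^{(L)}(x)=\Sigma_i^{(L)}(0)+\int_0^\infty dt\,f(t)^n\,\big[K_i(x,t)-K_i(0,t)\big].\tag{6}$$

The two constants $\Sigma_i^{(L)}(0)$ specify the renormalisation scheme for the electron mass and field. Values at $x>1$ are defined by continuation with $x\to x+i0$.

## 3 Generating functions for the master integrals

The powers of $\theta$ and $\ln t$ in $f^n$ are generated by

$$\varphi=t^b\,\frac{\sinh a\theta}{s},\qquad \chi=t^b\cosh a\theta .\tag{7}$$

These are formal power series in $a$ and $b$. A subscript $kl$ denotes the coefficient of $a^kb^l$, and we call $k+l$ its degree. At $t=0$ and at $t=\infty$, every coefficient has a convergent expansion in integer powers of $t$ and powers of $\ln t$.

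For such functions, $\mathrm{FP}\!\int_0^\infty$ denotes the term of $\int_\delta^R$ that is free of $\delta,\ln\delta,R,\ln R$ in the expansion for $\delta\to0$, $R\to\infty$. This finite part equals the ordinary integral when that converges. It commutes with $\partial_x$ for $x<1$, because the expansions are locally uniform in $x$. It satisfies $\mathrm{FP}\!\int\partial_tg\,dt=[g]$, where $[g]$ is the constant term of $g$ at $\infty$ minus the constant term at $0$.

For $j\in\mathbb Z$ we define

$$A_j=\mathrm{FP}\!\int_0^\infty\frac{t^j\varphi}{w}\,dt,\qquad B_j=\mathrm{FP}\!\int_0^\infty\frac{t^j\chi}{w}\,dt .\tag{8}$$

The master integrals are the coefficients of

$$M=A_0,\quad T=3A_1+(x+3)A_0,\quad N=B_0,\quad U=B_0+(1-x)B_{-1}\tag{9}$$

and of $M'=\partial_xM$. The series $M,T$ are odd in $a$, while $N,U$ are even. The Picard–Fuchs operator of the sunrise curve [2] is

$$\mathcal L=\partial_x\Delta\,\partial_x+x-3,\qquad\Delta=x(x-1)(x-9).\tag{10}$$

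In appendix A we prove that the four series satisfy the closed system

$$\begin{aligned}
N'&=\frac{a\,(T-4xM)}{6x}+\frac{b\,U}{2x},\\
U'&=-2aM+\frac{2+2b\,(U-N)}{x-1},\\
T'&=\frac{2aN}{x-1}+\frac{2b\,[T+(9-x)M]}{3(x-1)},\\
\mathcal LM&=-3a+\frac{2b}3\big[2x(x-9)M'+(2x-9)M\big]+\frac{a^2}3\big[T+(5x-9)M\big]\\
&\quad+2ab\Big[\frac{5x-9}{3(x-1)}N-U\Big]+\frac{b^2(x-9)}{9(x-1)}\big[T+(9-x)M\big].
\end{aligned}\tag{11}$$

We take the following facts from section 6.3 of [6]. For each cusp $j\in\{0,1,9,\infty\}$ there are solutions $\psi_1,\psi_2$ of $\mathcal L\psi=0$ with Wronskian $-6\pi i/\Delta$, defined along $\mathbb R+i0$, with these properties:

- With $\tau=\psi_2/\psi_1$ and $d_j=1,6,2,3$, respectively, $q=e^{2\pi i\tau/d_j}$ vanishes at $x=j$. It satisfies $|q|<1$ except at the other three cusps.
- With $\varpi=\psi_1/\pi$, both $\varpi$ and $(x+3)\varpi$ are holomorphic modular forms of weight one for $\Gamma_1(6)$ in the variable $\tau/d_j$.

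The Wronskian gives

$$\mathcal D:=\frac1{d_j}\,q\frac{d}{dq}=\frac{\Delta\varpi^2}{12}\frac{d}{dx}.\tag{12}$$

By the second property, $\varpi^r$ times a polynomial in $x$ of degree at most $r$ is a holomorphic modular form of weight $r$. Our seven kernels are of this type. They are the constant $1$ and

$$\begin{aligned}
g_{2,0}&=\tfrac1{12}(x-1)(x-9)\varpi^2,&g_{2,1}&=\tfrac1{12}x(x-9)\varpi^2,\\
g_{3,0}&=\tfrac1{12}\Delta\varpi^3,&g_{3,1}&=\tfrac1{12}x^2(x-9)\varpi^3,\\
h_1&=\tfrac1{432}(5x-9)\Delta\varpi^4,&h_2&=\tfrac1{432}x(x+3)(x-9)^2\varpi^4 .
\end{aligned}\tag{13}$$

The first four are those of [6]. Following the treatment of the sunrise integral in [5], we set

$$u=\frac M\varpi,\qquad v=\mathcal Du-\frac{2b}3g_{2,1}u .\tag{14}$$

From $\mathcal L\varpi=0$ and eq. (12) we have

$$\mathcal D^2u=\frac{g_{3,0}}{12}\mathcal LM,\qquad
\frac{g_{3,0}}{12}\big[2x(x-9)M'+(2x-9)M\big]=2g_{2,1}\mathcal Du+u\,\mathcal Dg_{2,1},$$

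and eq. (13) gives

$$h_2=\frac49g_{2,1}^2-\frac{(x-9)^2\varpi\,g_{3,0}}{108(x-1)} .$$

With these relations eq. (11) becomes

$$\begin{aligned}
\mathcal Du&=v+\tfrac{2b}3g_{2,1}u,\\
\mathcal Dv&=-\tfrac a4g_{3,0}+\tfrac{2b}3g_{2,1}v+(a^2h_1+b^2h_2)u+\tfrac{a^2}{36}g_{3,0}T\\
&\quad+\tfrac{b^2}{108}(9g_{3,0}-8g_{3,1})T+\tfrac{ab}{18}(9g_{3,0}-4g_{3,1})N-\tfrac{ab}6g_{3,0}U,\\
\mathcal DT&=2a\,g_{2,1}N+\tfrac{2b}3\big[g_{2,1}T-(9g_{3,0}-8g_{3,1})u\big],\\
\mathcal DN&=\tfrac a6g_{2,0}T-\tfrac{2a}3g_{3,0}u+\tfrac b2g_{2,0}U,\\
\mathcal DU&=2g_{2,1}-2a\,g_{3,0}u+2b\,g_{2,1}(U-N).
\end{aligned}\tag{15}$$

If we rescale $(a,b)\to(\lambda a,\lambda b)$, the system for $(1,v,\lambda u,\lambda T,\lambda N,\lambda U)$ has an overall factor $\lambda$. It is thus in the canonical form of [16]. The expansion parameter now counts fermion loops.

## 4 Iterated integrals

For modular forms $f_1,\dots,f_r$ we define

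$$F(f_1,\dots,f_r)=\int_0^q\frac{dq'}{q'}\,f_1\,F(f_2,\dots,f_r),\qquad F()=1 .\tag{16}$$

At the lower limit we use the usual rule that $\int_0^q\ln^rq'\,dq'/q'$ means $\ln^{r+1}q/(r+1)$. The number of kernels is the length.

We solve eq. (15) by induction on the degree $r=k+l$. In degree zero, $u,v,T$ vanish, $N$ is constant and $U$ has length one. In degree $r\ge1$, the equation for $v$ involves only $v$ in degree $r-1$ and $u,T,N,U$ in degree $r-2$, besides the source term at $r=1$. Hence $v_{kl}$ has length at most $r$. The other four equations involve only $v_{kl}$ and coefficients of degree $r-1$.

It follows that $u_{kl},T_{kl},N_{kl},U_{kl}$ are linear combinations, with constant coefficients, of iterated integrals of length at most $k+l+1$ of the seven kernels. At $b=0$ the system closes with the five kernels $1,g_{2,0},g_{2,1},g_{3,0},h_1$.

## 5 The $L$-loop self-energy

### 5.1 Reduction to master integrals

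Let $\rho=n_h(4/t-5/3)+n_lc$. The multinomial expansion of eq. (3) reads

$$f^n=\Big(\frac43\Big)^n\sum_{k+l\le n}\frac{n!\,n_h^kn_l^l}{(n-k-l)!}\,\rho^{\,n-k-l}\,\frac{(t-2)^k}{t^{2k}}\,(t^2+4t)^{\lceil k/2\rceil}\,(\varphi+\chi)_{kl}.\tag{17}$$

We insert eqs. (5) and (17) into eq. (6) and take finite parts term by term. The term with $K_i(0,t)$ is a constant. In the terms proportional to $w$ we write $w=w^2/w$, which gives finitely many coefficients of $A_j$ and $B_j$ of degree at most $n$. The remaining terms are Laurent polynomials in $x$ times the constants $\mathrm{FP}\!\int t^j\varphi_{kl}\,dt$ and $\mathrm{FP}\!\int t^j\chi_{kl}\,dt$. Since $w=t+1$ at $x=0$, these constants are coefficients of $A_{j+1}+A_j$ and $B_{j+1}+B_j$ at $x=0$.

It remains to reduce $A_j$ and $B_j$. Appendix A gives

$$\begin{aligned}
3(1-2b)(x-1)^2A_{-1}={}&-\Delta M'-(x-1)(x-3)M+a\big[\tfrac32(1-x)(2+U)+2xN\big]\\
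&+\tfrac b6\big[(x+3)T+4(2x^2-3x+9)M\big].
\end{aligned}\tag{18}$$

Set $\nu=j+b$ and $\hat A_j=A_{j+2}+2(1+x)A_{j+1}+(1-x)^2A_j$, and define $\hat B_j$ in the same way. Appendix A also gives

$$(\nu+1)B_{j+1}+(2\nu+1)(1+x)B_j+\nu(1-x)^2B_{j-1}+a\hat A_j=[t^jw\chi],\tag{19}$$

$$\begin{aligned}
(\nu+2)A_{j+3}&+(2\nu+3)(x+3)A_{j+2}+(\nu+1)(x+3)^2A_{j+1}\\
&+(4\nu+2)(1-x)^2A_j+a\hat B_j=[t^js^2w\varphi].
\end{aligned}\tag{20}$$

The coefficients of the right-hand sides lie in $\mathcal R=\mathbb Q[x,(1-x)^{-1}]$. This holds because the expansions of $w$ at both ends have coefficients in $\mathcal R$, and those of $\varphi_{kl},\chi_{kl}$ are rational.

Let $\mathcal V_r$ be the $\mathcal R$-span of $1$ and the master integrals of degree at most $r$. We claim that all degree-$r$ coefficients of all $A_j,B_j$ lie in $\mathcal V_r$. We use induction on $r$. Terms with an explicit factor $a$ or $b$ involve lower degrees and may be disregarded. Then:

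- $A_0,A_1,B_0,B_{-1}$ are given by eq. (9), and $A_{-1}$ by eq. (18).
- Eq. (19) gives $B_{j+1}$ for $j=0,1,\dots$ and $B_{j-1}$ for $j=-1,-2,\dots$.
- Eq. (20) gives $A_{j+3}$ for $j=-1,0,\dots$ and $A_j$ for $j=-2,-3,\dots$.

In each step we divide by a non-zero integer and possibly by a power of $1-x$. This proves the claim.

Thus $\Sigma^{(L)}_{V,S}$ is a linear combination of $1$ and the master integrals of degree at most $L-1$. The coefficients are rational in $x$, with finite poles only at $x=0,1$. Together with section 4 and

$$M'=\varpi'u+\frac{12}{\Delta\varpi}\Big(v+\frac{2b}3g_{2,1}u\Big),$$

this proves the representation stated in the introduction. For $n_l=0$ only $l=0$ occurs in eq. (17), so we may set $b=0$ throughout and five kernels suffice.

### 5.2 The two-loop case

The complete finite two-loop self-energy of [6] contains three elliptic functions, called $I_6^{(2)}$, $I_7^{(1)}$ and $I_8^{(3)}$ there. All three are contained in our system. Eq. (11) and the boundary values of section 6.1 give

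$$N_{00}=T_{10}=0,\qquad U_{00}=2\ln(1-x),\qquad N_{01}=-\mathrm{Li}_2(x)-\zeta_2 .$$

The first line of eq. (27) below is one half of the sunrise function $I_6^{(2)}$. For the kite function, the differential equation of [6] reads

$$\frac{dI_8^{(3)}}{dx}=-\frac{8[\mathrm{Li}_2(x)+\zeta_2]}{x-1}+\frac{8(9-x)}{3(x-1)}M_{10}-\frac{8\ln^2(1-x)}{x}.$$

By eq. (11), the first two terms equal $4T_{11}'$. Since $I_8^{(3)}(0)=0$ and $T_{11}(0)=-6\zeta_3$, we obtain

$$I_6^{(2)}=2u_{10},\qquad I_7^{(1)}=2v_{10},\qquad I_8^{(3)}=4T_{11}-16H_{011}(x)+24\zeta_3,\tag{21}$$

where $H_{011}$ is a harmonic polylogarithm.

As an example of the reduction, take $L=2$, $n_h=1$, $n_l=0$, and let $Y=x(x-9)M_{10}'+(x-3)M_{10}$. Up to elementary functions,

$$\begin{aligned}
\Sigma_S^{(2)}&=\frac43(x+3)M_{10}-\frac{32(x-3)}{9(x-1)}\,Y,\\
\Sigma_V^{(2)}&=\frac{2(x^3-14x^2+63x+54)}{15x^2}M_{10}-\frac{2(x^4-17x^3+85x^2-27x+54)}{45x^2(x-1)}\,Y .
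\end{aligned}\tag{22}$$

Ref. [6] lists only the sum of all graphs, but this allows a consistency check. There, the coefficient of $M_{10}'$ is the limit of $2\varepsilon^2$ times the coefficient of $\varpi'$ in $c_6^{S,V}$. Subtracting our coefficients leaves $-8(x-1)(x-9)$ and $(x-1)(x-9)(7x-3)/(3x)$ for the graphs without a fermion loop. The poles at $x=1$ cancel exactly.

## 6 Evaluation of the master integrals

By section 4, each coefficient of $u,v,T,N,U$ is a polynomial in $\ln q$ with coefficients holomorphic in $|q|<1$. The integration constants are the terms free of $q$ and $\ln q$. It therefore suffices to find $u,T,N,U$ at each cusp up to terms that vanish there, since $v$ follows from eq. (14). The leading local behaviour is [6]

$$\begin{array}{lll}
j=0:& x\simeq9q,&\varpi\simeq2/\sqrt3,\\
j=1:&\ln(1-x)\simeq\ln(8q),&\varpi\simeq i/2,\\
j=9:&\ln(9-x)\simeq\ln(72q)-i\pi,&\varpi\simeq-1/(2\sqrt3),\\
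j=\infty:&\ln(1-x)\simeq-\ln q-i\pi,&x\varpi\simeq2i .
\end{array}\tag{23}$$

All limits below are taken order by order in $a$ and $b$.

### 6.1 The cusp $p^2=0$

Here $w=t+1$, so

$$M(0)=\int_0^\infty\!\frac{\varphi\,dt}{t+1},\quad N(0)=\mathrm{FP}\!\int_0^\infty\!\frac{\chi\,dt}{t+1},\quad T(0)=3\,\mathrm{FP}\!\int_0^\infty\!\varphi\,dt,\quad U(0)=\mathrm{FP}\!\int_0^\infty\!\frac{\chi\,dt}{t}.\tag{24}$$

With $y=e^{-\theta}$ we have $t=(1-y)^2/y$ and $t+1=(1-y+y^2)/y$. The coefficients are thus multiple polylogarithms at sixth roots of unity. The integral $T(0)$ is a beta integral, and $U(0)$ follows from $\mathrm{FP}\!\int\partial_t\chi\,dt=0$:

$$\begin{gathered}
T(0)=\tfrac32[E(a)-E(-a)],\qquad U(0)=-\frac{a}{3b}T(0),\\
E(a)=\int_0^1\frac{(1-y)^{2b}-1}{y^{1+a+b}}\,dy=\frac1{a+b}\Big[1-\frac{\Gamma(1-a-b)\Gamma(1+2b)}{\Gamma(1-a+b)}\Big].
\end{gathered}\tag{25}$$

For $b=0$ we expand the integrands in $e^{-\theta}$ and find

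$$\begin{aligned}
M_{k0}(0)&=\tfrac2{\sqrt3}\,\mathrm{Cl}_{k+1}(\tfrac\pi3),&T_{k0}(0)&=0&&(k\text{ odd}),\\
N_{k0}(0)&=(1-2^{-k})(1-3^{-k})\zeta_{k+1},&U_{k0}(0)&=2\zeta_{k+1}&&(k\ge2\text{ even}),
\end{aligned}\tag{26}$$

where $\mathrm{Cl}_{k+1}(\pi/3)=\sum_{r\ge1}\sin(r\pi/3)/r^{k+1}$.

Let $C_r=\mathrm{Cl}_r(\pi/3)$. The elliptic master integrals needed in ordinary QED through four loops are

$$\begin{aligned}
u_{10}&=C_2-\tfrac14F(1,g_{3,0}),\\
N_{20}=\tfrac13U_{20}&=\tfrac23\zeta_3-\tfrac23C_2F(g_{3,0})+\tfrac16F(g_{3,0},1,g_{3,0}),\\
u_{30}&=C_4+C_2F(1,h_1)-\tfrac14F(1,h_1,1,g_{3,0}),\\
T_{30}&=\tfrac43\zeta_3F(g_{2,1})-\tfrac43C_2F(g_{2,1},g_{3,0})+\tfrac13F(g_{2,1},g_{3,0},1,g_{3,0}),
\end{aligned}\tag{27}$$

together with $v_{k0}=\mathcal Du_{k0}$. With $h_1=-3(q-7q^2+27q^3-71q^4+\dots)$ we have, for example,

$$u_{30}=C_4-3C_2\Big(q-\tfrac74q^2+3q^3-\tfrac{71}{16}q^4\Big)+\tfrac{9\sqrt3}{8}\Big(q^2-\tfrac{11}3q^3+\tfrac{147}{16}q^4\Big)+\mathcal O(q^5).$$

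### 6.2 The cusp $p^2=m^2$

For $0\le x\le1$ we have $w^2\ge t^2+2t$, and $w=s$ at $x=1$. The divergent parts at $t=\infty$ do not depend on $x$, so dominated convergence gives

$$M(1)=\int_0^\infty\frac{\varphi\,dt}s,\qquad T(1)=\mathrm{FP}\!\int_0^\infty\frac{(3t+4)\varphi\,dt}s,\qquad N(1)=\mathrm{FP}\!\int_0^\infty\frac{\chi\,dt}s .\tag{28}$$

In $U-N=(1-x)\,\mathrm{FP}\!\int\chi\,dt/(tw)$ we may replace $\chi$ by $t^b$, with an error $\mathcal O(1-x)$. The substitution $t=(1-x)^2z/4$ turns the measure into $dz/(z\sqrt{1+z})$, up to power corrections. This is a beta integral, and the finite part subtracts $1/b$ from it:

$$U=N(1)+\frac1b\Big[(1-x)^{2b}\,\frac{\Gamma(1+b)\Gamma(1-2b)}{\Gamma(1-b)}-1\Big]+o(1).\tag{29}$$

For $b=0$ we use $dt/s=d\theta$ and $(3t+4)/s=2\tanh\frac\theta2+\coth\frac\theta2$. This gives

$$M_{k0}(1)=(1-2^{-k-1})\zeta_{k+1},\qquad T_{k0}(1)=(2^{2-k}-2)\zeta_{k+1}\qquad(k\text{ odd}),\tag{30}$$

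and $N_{k0}(1)=U_{k0}(1)=0$ for even $k\ge2$.

### 6.3 The cusp $p^2=9m^2$

As $x$ passes above $1$, the zero $t_-=-(1-\sqrt x)^2$ of $w^2$ circles the origin once clockwise and drags the contour with it. The deformed contour leaves $\delta$, passes below $t=0$, encircles $t_-$ and returns. The root $w$ has opposite signs on the two legs, so they add. For $1<x<9$ the master integrals are therefore given by the replacement

$$\int_\delta^R\;\longrightarrow\;2\int_{t_-}^{\delta}+\int_\delta^R ,\tag{31}$$

where the first path passes below the origin and $w>0$ for real $t>t_-$. On the negative axis we have

$$t=-4\sin^2\frac\vartheta2,\qquad t^b=|t|^be^{-i\pi b},\qquad\varphi=t^b\,\frac{\sin a\vartheta}{2\sin\vartheta},\qquad\chi=t^b\cos a\vartheta .$$

For $x\to9$ we have $t_-\to-4$ and $w\to w_9=\sqrt{(t+4)(t+16)}$. Near the endpoint, $w^2\simeq12(t-t_-)$ and $\varphi\simeq\sigma/(2\sqrt{t+4})$, where $\sigma=4^be^{-i\pi b}\sin\pi a$.

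Let $\eta=t_-+4\simeq\frac23(9-x)$. For small fixed $\kappa$, the interval $t_-<t<-4+\kappa$ contributes to $M$

$$\frac{\sigma}{2\sqrt3}\int_\eta^\kappa\frac{dz}{\sqrt{z(z-\eta)}}=\frac{\sigma}{2\sqrt3}\ln\frac{6\kappa}{9-x}+o(1),$$

up to an error $\mathcal O(\sqrt\kappa)$. We add the rest of the contour and let $\kappa\to0$ after $x\to9$:

$$M=\frac{\sigma}{2\sqrt3}\ln\frac{24}{9-x}+\int_{-4}^0\Big[\frac{2\varphi}{w_9}-\frac{\sigma}{2\sqrt3\,(t+4)}\Big]dt+\int_0^\infty\frac{\varphi\,dt}{w_9}+o(1).\tag{32}$$

The functions $\chi$ and $(t+4)\varphi$ are bounded near $t=-4$, and $(9-x)M\to0$. Hence $T,N,U$ have finite limits. These are the finite parts of the integrals of

$$\frac{3(t+4)\varphi}{w_9},\qquad\frac{\chi}{w_9},\qquad\frac{(t-8)\chi}{t\,w_9},$$

respectively, over the contour (31) with $t_-=-4$. All constants at this cusp are thus explicit one-fold integrals of elementary functions.

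### 6.4 The cusp $p^2=\infty$

Let $\Lambda=\ln(1-x)$. On polynomials $p(\Lambda)$ we define

$$\mathcal Kp=\Lambda p+2\sum_{r\ge1}\zeta_{2r+1}\,\frac{d^{2r}p}{d\Lambda^{2r}},\qquad\mathcal Ip=\int_0^\Lambda p(\Lambda')\,d\Lambda' .\tag{33}$$

Set $p_+=e^{b\Lambda}\cosh a\Lambda$ and $p_-=e^{b\Lambda}\sinh a\Lambda$. In appendix B we show that for $x\to-\infty$, up to terms $o(1)$,

$$\begin{aligned}
(1-x)M&=(\mathcal K+\mathcal I)p_-+\tfrac13T(0),&T&=(2\mathcal K-4\mathcal I)p_--\tfrac13T(0),\\
N&=(\mathcal K-\mathcal I)p_+,&U&=2\mathcal Kp_++U(0).
\end{aligned}\tag{34}$$

By eq. (25), the coefficients involve only zeta values. For example, $T_{11}=\frac23\Lambda^3+10\zeta_3+o(1)$. With $H_{011}=\frac16\Lambda^3+\zeta_3+o(1)$, eq. (21) gives $I_8^{(3)}\to48\zeta_3$, in agreement with the boundary constant listed in [6].

## 7 Convergence and length

The Taylor coefficients of a holomorphic modular form grow at most polynomially. Products and the integration in eq. (16) preserve this property. At fixed $L$ and $|q|\le q_0<1$, truncating an iterated integral after $q^r$ therefore leaves an error $\mathcal O\big(r^\gamma|q|^{r}(1+|\ln q|)^L\big)$, with $\gamma$ depending only on $L$.

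The variables $q$ are those of [6], where it is found that for every real $x$ one of the four satisfies $|q|\lessapprox0.163$. The geometric rate of convergence of the two-loop calculation thus holds at every loop order.

Finally we show that the length $L$ is needed. Let $X=1-x\to\infty$. For $x\le0$ we have $0<w\le D=t+X$, so

$$0\le G-\frac1{t+X}=\frac{-4xt}{D(D+w)^2}\le\frac{4Xt}{(t+X)^3}.$$

The integral of the last expression against $|f|^n$ is $\mathcal O(\Lambda^n)$. Moreover $f=\frac43(n_h+n_l)\ln t+\mathcal O(1)$ for $t\ge1$. Eq. (6) then gives

$$\Sigma_S^{(L)}=-\frac3L\Big[\frac43(n_h+n_l)\Big]^{L-1}\Lambda^L+\mathcal O(\Lambda^{L-1}).\tag{35}$$

At the cusp $\infty$, consider a combination of iterated integrals of length less than $L$, with coefficients rational in $x,\varpi,\varpi'$. It is a polynomial in $\ln q$ of degree less than $L$, with coefficients meromorphic at $q=0$. Such a function cannot have the behaviour (35).

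## 8 Conclusions

We have expressed the leading flavour term of the off-shell electron self-energy at every loop order through iterated integrals of seven modular forms of $\Gamma_1(6)$. Five suffice for massive loops only. No new kernel, square root or singular point appears as the loop order grows. One system of differential equations generates all master integrals, including the elliptic functions of the complete two-loop self-energy, and its boundary values are known at all four cusps.

The same formulae give the leading flavour term of the heavy-quark self-energy in QCD, after inserting an overall factor $C_F$ and a factor $T_F$ per quark loop. The subleading flavour terms remain open beyond three loops. They contain five-fermion cuts, for which the results of [8] point to functions beyond modular forms.

## Appendix A Derivation of the differential equations and recursions

From eq. (7) and $s\,\partial_t\theta=1$ we have $\partial_t\chi=a\varphi+b\chi/t$ and $s\,\partial_t(s\varphi)=a\chi+b(t+4)\varphi$. This gives two rules for partial integration:

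$$\mathrm{FP}\!\int\chi\,\partial_tg\,dt=[\chi g]-\mathrm{FP}\!\int g\Big(a\varphi+\frac{b\chi}t\Big)dt,\tag{36}$$

$$\mathrm{FP}\!\int\varphi\,s\,\partial_t(sg)\,dt=[s^2\varphi g]-\mathrm{FP}\!\int g\,\big(a\chi+b(t+4)\varphi\big)\,dt .\tag{37}$$

The constant term of $\chi$ is $1$ at both ends. The constant term of $\varphi$ at $t=0$ is $a/2$, and that of $t\varphi$ at $t=\infty$ is $0$.

Eqs. (19) and (20) are eqs. (36) and (37) with $g=t^jw$. For the latter we use

$$s^2w^2=t^4+2(x+3)t^3+(x+3)^2t^2+4(1-x)^2t .$$

Now set

$$r_1=\frac{(x+3)t+3(x-1)^2}{2tw},\qquad r_2=\frac{t+2x-2}{w}.$$

The following five identities hold:

$$\partial_x\frac1w=-\partial_t\frac{t+1-x}{2xw},\tag{38}$$

$$\partial_x\frac{t+1-x}{tw}=\partial_t\frac2w,\tag{39}$$

$$\partial_x\frac{3t+x+3}{w}=-\frac2{x-1}\,s\,\partial_t\frac sw,\tag{40}$$

$$\Delta\,\partial_x\frac1w+\frac{(x-1)(x-3)}w+\frac{3(x-1)^2}{tw}=-s\,\partial_t(s\,r_1),\tag{41}$$

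$$\mathcal L\frac1w=s\,\partial_t(s\,\partial_tr_2).\tag{42}$$

Each becomes a polynomial identity after inserting $w\,\partial_xw=t-1+x$, $w\,\partial_tw=t+1+x$ and $s\,\partial_ts=t+2$ and clearing denominators.

**The equation for $N$.** We integrate eq. (38) against $\chi$. The constant terms at the two ends cancel, leaving $2xN'=a[A_1+(1-x)A_0]+bU$. By eq. (9), the bracket is $(T-4xM)/3$.

**The equation for $U$.** We integrate eq. (39) against $\chi$. Since $[2\chi/w]=2/(x-1)$, we get $U'=2/(x-1)-2aA_0-2bB_{-1}$.

**The equation for $T$.** We integrate eq. (40) against $\varphi$. The boundary term vanishes, so $(x-1)T'=2aB_0+2b(A_1+4A_0)$. Here $A_1+4A_0=[T+(9-x)M]/3$.

**The relation for $A_{-1}$.** We integrate eq. (41) against $\varphi$. With $[s^2\varphi r_1]=-3a(1-x)$ we find

$$\begin{aligned}
\Delta M'&+(x-1)(x-3)M+3(x-1)^2A_{-1}\\
&=3a(1-x)+\tfrac a2\big[(x+3)B_0+3(x-1)^2B_{-1}\big]\\
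&\quad+\tfrac b2\big[(x+3)(A_1+4A_0)+3(x-1)^2(A_0+4A_{-1})\big].
\end{aligned}$$

By eq. (9), this is eq. (18).

**The equation for $M$.** We integrate eq. (42) against $\varphi$. We apply eq. (37), whose boundary term vanishes, and integrate by parts once more, using

$$\partial_t\big(a\chi+b(t+4)\varphi\big)=(a^2+b^2)\varphi+\frac{2ab\,\chi+2b(2b-1)\varphi}{t}.$$

Since $r_2(\infty)=1$ and $r_2(0)=-2$, the second boundary term is $-a-2(a+2ab)$. Therefore

$$\begin{aligned}
\mathcal LM={}&-3a-4ab+\frac{a^2+b^2}3\big[T+(5x-9)M\big]+2ab\,(3N-2U)\\
&+2b(2b-1)\big[M+2(x-1)A_{-1}\big].
\end{aligned}$$

Eliminating $(2b-1)A_{-1}$ with eq. (18) cancels the term $-4ab$ and gives the last equation of (11).

## Appendix B The limit of large momentum

Let $X=1-x\to\infty$, so that $w^2=(t-X)^2+4t$. With $t=Xe^z$, the measures $dt/w$ and $X\,dt/(tw)$ become

$$\frac{e^{\pm z/2}\,dz}{2\sqrt{\sinh^2(z/2)+1/X}},$$

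with the upper and lower sign, respectively.

For a polynomial $p$ we split $p(\Lambda+z)$ into $p(\Lambda)$ and $p(\Lambda+z)-p(\Lambda)$. By $N_{00}=0$ and $U_{00}=2\Lambda$, the first part contributes $0$ and $2\Lambda p(\Lambda)$, respectively.

The second part vanishes at $z=0$. We may therefore drop $1/X$, with an error $\mathcal O(X^{-1/2})$ times a power of $\Lambda$. The measure is then $[\Theta(\pm z)+1/(e^{|z|}-1)]\,dz$. The step function contributes the finite part $\pm(\Lambda p-\mathcal Ip)$. The other term contributes

$$\int_0^\infty\frac{p(\Lambda+z)+p(\Lambda-z)-2p(\Lambda)}{e^z-1}\,dz=2\sum_{r\ge1}\zeta_{2r+1}\,p^{(2r)}(\Lambda).$$

Hence, up to $o(1)$,

$$\mathrm{FP}\!\int_0^\infty p(\ln t)\frac{dt}w=(\mathcal K-\mathcal I)p,\qquad X\,\mathrm{FP}\!\int_0^\infty p(\ln t)\frac{dt}{tw}=(\mathcal K+\mathcal I)p .\tag{43}$$

Now write $\chi=p_+(\ln t)+e_+$ and $t\varphi=p_-(\ln t)+e_-$. Up to powers of $\ln t$, the remainders $e_\pm$ are $\mathcal O(1)$ at $t=0$ and $\mathcal O(1/t)$ at $t=\infty$.

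For $t<X/2$ we have $w\ge X/2$ and $X/w-1=\mathcal O(t/X)$. For $t>X/2$ the remainders supply a factor $\mathcal O(1/X)$, and the measures above supply only powers of $\Lambda$. It follows that

$$\int_0^\infty e_\pm\frac{dt}w\to0,\qquad X\,\mathrm{FP}\!\int_0^\infty e_\pm\frac{dt}{tw}\to\mathrm{FP}\!\int_0^\infty e_\pm\frac{dt}t .$$

Since $\mathrm{FP}\!\int p(\ln t)\,dt/t=0$, eq. (24) shows that the last integral is $U(0)$ for $e_+$ and $T(0)/3$ for $e_-$. Together with eq. (43), this determines $B_0$, $A_1$, $XB_{-1}$ and $XA_0$ up to $o(1)$. Inserting them into eq. (9) gives eq. (34).
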